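# Multiple polylogarithms are linear combinations of the functions $\mathrm{Li}_{m,1,\dots,1}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Charlton, Radchenko and Rudenko proved that, in the Hopf algebra of formal polylogarithms, a multiple polylogarithm of weight $n$ and depth $d$ is a *polynomial* in functions $\mathrm{Li}_{m,1,\dots,1}$ evaluated at monomials in $N$-th roots of the variables, for some unspecified $N$. We show that no products are needed: it is a *linear combination* of such functions, all of weight $n$. The identity also holds exactly for the analytic functions, its coefficients lie in $\mathbb Z[1/n!]$, and one can take $N=\operatorname{lcm}(1,\dots,n)^{d-1}$. No other index of depth $d$ can replace $(n-d+1,1,\dots,1)$. We also prove the conjecture of the same authors on lattice Aomoto polylogarithms.

## 1. Introduction

For an index $\mathbf n=(n_1,\dots,n_k)$ of depth $k$ and weight $n=\sum n_i$, let
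$$\mathrm{Li}_{\mathbf n}(z_1,\dots,z_k)=\sum_{0<m_1<\dots<m_k}\frac{z_1^{m_1}\cdots z_k^{m_k}}{m_1^{n_1}\cdots m_k^{n_k}} .$$
Put $q_i=z_i\cdots z_k$. The series converges when all $|q_i|<1$. Its representation as an iterated integral along $[0,1]$ extends it holomorphically to the region where all $q_i\notin[1,\infty)$. We call this extension the *principal branch*.

Fix variables $y_1,\dots,y_d$, and write $y^N=(y_1^N,\dots,y_d^N)$. A tuple $z=(\zeta_1y^{a_1},\dots,\zeta_ky^{a_k})$ is *admissible* if the $\zeta_i$ are roots of unity and the vectors $a_i\in\mathbb Z^d$ are linearly independent. An identity between polylogarithms at admissible tuples can be read in two ways.

* It holds *on the torus* if it holds for the principal branches on $|y_1|=\dots=|y_d|=1$, outside the loci $q_i=1$ of its terms. It then holds in a complex neighbourhood of each such point.
* It holds *in $\mathcal H$* if it holds for the formal polylogarithms of [CMRR]. Here $\mathcal H$ is the Hopf algebra generated by formal polylogarithms at admissible tuples, denoted $\mathcal H_{\mathrm T_d}$ in [CRR, §5.2]. It does not see multiples of $2\pi i$.

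### Previous results

Charlton, Gangl, Radchenko and Rudenko [CGRR] conjectured that $\mathrm{Li}_{n-d+1,1,\dots,1}$ suffices to express all polylogarithms of weight $n$ and depth $d$, up to products. They proved this for $d=2$. Their proof gives a linear identity of power series involving only $\mathrm{Li}_{n-1,1}$ and $\mathrm{Li}_n$.

For $d\ge3$, the best result I know is the main theorem of Charlton, Radchenko and Rudenko [CRR, Theorem 1 and §7.4]:

> For some $N$, the element $\mathrm{Li}_{\mathbf n}(y^N)\in\mathcal H$ is a polynomial over $\mathbb Q$ in polylogarithms $\mathrm{Li}_{m-k+1,1,\dots,1}$ of weight $m\le n$ and depth $k\le d$, evaluated at admissible tuples.

Their proof works modulo products and states no bound on $N$.

### New results

Throughout, $D=\operatorname{lcm}(1,\dots,n)$, and $\mu_N$ is the group of $N$-th roots of unity.

**Theorem A.** *Let $\mathbf n$ have weight $n$ and depth $d$, and put $N=D^{d-1}$. There is a finite identity*
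$$\mathrm{Li}_{\mathbf n}(y_1^N,\dots,y_d^N)=\sum_\beta c_\beta\,\mathrm{Li}_{n-k_\beta+1,1,\dots,1}(z_\beta),\qquad c_\beta\in\mathbb Z[1/n!],$$
*where $1\le k_\beta\le d$ and $z_\beta$ is an admissible $k_\beta$-tuple whose roots of unity lie in $\mu_N$. It holds both on the torus and in $\mathcal H$.*

Theorem A implies the theorem of [CRR] and strengthens it in three ways:

1. It removes all products and all functions of lower weight.
2. It is an exact analytic identity, with no $2\pi i$ ambiguity.
3. It bounds $N$ and the primes in the denominators, and the proof is an algorithm.

Every term on the right is, up to sign, a value of the single iterated integral
$$\mathrm I(0;a_1,\underbrace{0,\dots,0}_{n-d},a_2,\dots,a_d;1),$$
with each $a_i$ a monomial or zero. The terms with $k_\beta<d$ are those where some $a_i$ vanish. I do not claim that these terms can be omitted.

The index in Theorem A is forced.

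**Theorem B.** *Let $n\geq d\ge2$ and $N\ge1$. Then $\mathrm{Li}_{n-d+1,1,\dots,1}(y_1^N,\dots,y_d^N)$ is not a $\mathbb Q$-linear combination of weight $n$ polylogarithms $\mathrm{Li}_{\mathbf p}(z)$ with $z$ admissible and $\mathbf p\ne(n-d+1,1,\dots,1)$, either on the torus or in $\mathcal H$.*

The last result concerns the second main theorem of [CRR], which we recall. Let $V=\mathbb Q^d$, and let $\mathrm{St}$ be its rational Steinberg module, spanned by the apartments $[v]=[v_1,\dots,v_d]$. For a basis $v$, let $v^1,\dots,v^d$ be the coordinate functions, and put
$$L[v]=[v_1+\dots+v_d,\ v_2+\dots+v_d,\ \dots,\ v_d]\otimes[v],\qquad v^{(\mathbf p)}=\prod_i\frac{v_i^{p_i-1}}{(p_i-1)!}.$$
For an integer matrix $A$ with columns $a_1,\dots,a_d$ and $M=|\det A|\ne0$, and for $\mathbf p$ of weight $n$ and depth $k\le d$, put
$$A\cdot\mathrm{Li}_{\mathbf p}=M^{n-d-1}\sum_{y^M=x}\mathrm{Li}_{\mathbf p}(y^{a_1},\dots,y^{a_k}).$$
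The space $\mathbb L_n$ is spanned by these formal polylogarithms, taken modulo the ideal generated by the $\log x_i$. Its quotient by the elements with $k<d$ is $\mathrm{gr}_d\mathbb L_n$. By [CRR, Theorem 2 and §6.1], there is an isomorphism
$$\mathrm{ST}\colon \mathrm{gr}_d\mathbb L_n\to \mathrm{St}\otimes\mathrm{St}\otimes\mathrm{Sym}^{n-d}V,\qquad A\cdot\mathrm{Li}_{\mathbf p}\mapsto L[a]\otimes a^{(\mathbf p)}.\tag{1}$$
The following description of its inverse is conjectured in [CRR, §1.1].

**Theorem C.** *Let $a,b$ be bases of $V$, and let $C=\sum_i\mathbb Q_{>0}a_i$. Assume that no $b^j$ has a zero on $C$, so that the lattice Aomoto polylogarithm*
$$\mathcal A=\frac{\operatorname{sgn}\det a}{\det b}\sum_{\nu\in C\cap\mathbb Z^d}\frac{x^\nu}{b^1(\nu)^{n_1}\cdots b^d(\nu)^{n_d}}$$
*is defined. Then, as a series, $\mathcal A$ is a $\mathbb Q$-linear combination of series $A\cdot\mathrm{Li}_{\mathbf p}$ of weight $n=\sum n_j$. The resulting element of $\mathbb L_n$ is independent of the combination chosen, and its image under $\mathrm{ST}$ is $[a]\otimes[b]\otimes b^{(\mathbf n)}$.*

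Terasoma [T] proved the analogous reduction for values of conical sums at roots of unity.

### Method and credits

We work directly with the coefficients of the series. The use of partial fractions and of interpolation in an auxiliary vector comes from [CGRR] and [CRR]. Lemma 3 lifts to actual cones the recursion for Steinberg polylogarithms in [CRR, §3.5]. Modulo products, related expansions appear in [CRR, §3.9] and [KRS]. Handling boundary faces by a generic perturbation is a standard device, used for example in [CDG].

The main new step is Proposition 4. Choosing the auxiliary vector with decreasing positive coordinates keeps every pole away from the cones on which we sum. This is what makes the decomposition exact and free of products.

## 2. From coefficients to polylogarithms

Let $v=(v_1,\dots,v_k)$ be linearly independent vectors of $V$. Write $v^1,\dots,v^k$ for the coordinates on their span and $\mathbb Z\langle v\rangle$ for the lattice they generate. Put
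$$C[v]=\{\nu\in\operatorname{span}(v):0<v^1(\nu)<\dots<v^k(\nu)\}.$$
Let $\lambda_{\mathbf p}[v]\colon V\to\mathbb Q$ equal $\prod_i(v^i)^{-p_i}$ on $C[v]$ and $0$ elsewhere. If $\mathbf p$ has weight $n$ and $t>0$, then $\lambda_{\mathbf p}[tv]=t^n\lambda_{\mathbf p}[v]$.

A *series* means a formal sum $\sum_{\nu\in\mathbb Z^d}c_\nu y^\nu$. A polylogarithm at an admissible tuple defines a series with bounded coefficients.

**Lemma 1.** *Let $\mathbf p$ have weight $n$. Suppose that $v_i\in\mathbb Z^d$ and $M\mathbb Z^d\cap\operatorname{span}(v)\subset\mathbb Z\langle v\rangle$. Then, with $x=y^M$,*
$$\sum_{\nu\in\mathbb Z^d}\lambda_{\mathbf p}[v](\nu)\,x^\nu=M^{n-d}\sum_{\eta\in\mu_M^d}\mathrm{Li}_{\mathbf p}\big((\eta y)^{v_1},\dots,(\eta y)^{v_k}\big).\tag{2}$$

*Proof.* We have $\mathrm{Li}_{\mathbf p}(y^{v_1},\dots,y^{v_k})=\sum_{\nu'\in\mathbb Z\langle v\rangle}\lambda_{\mathbf p}[v](\nu')y^{\nu'}$. Summing over $\eta$ keeps the terms with $\nu'=M\nu$, $\nu\in\mathbb Z^d$, and multiplies them by $M^d$. By hypothesis, every $\nu\in\mathbb Z^d\cap\operatorname{span}(v)$ occurs. Finally, $\lambda_{\mathbf p}[v](M\nu)=M^{-n}\lambda_{\mathbf p}[v](\nu)$. ∎

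**Lemma 2.** *Let $R$ be a finite $\mathbb Q$-linear combination of weight $n$ polylogarithms at admissible tuples. If $R$ vanishes as a series, it vanishes on the torus. If it vanishes on the torus, it vanishes in $\mathcal H$.*

*Proof.* In each term, multiply the last argument by $\rho\in(0,1)$. This multiplies every $q_i$ by $\rho$ and gives a smooth function on the torus. Let $\rho\to1$. By dominated convergence of the Fourier coefficients, this function tends to the distribution whose Fourier series is the series of the term. Away from the loci $q_i=1$, it also tends locally uniformly to the principal branch. This proves the first assertion.

For the second, let $X\subset(\mathbb C^\times)^d$ be the complement of the divisors $z_i\cdots z_j=1$, for all $i\le j$ and all tuples $z$ occurring in $R$. Let
$$W\subset\mathcal H_1\subset\overline{\mathbb Q}(y)^\times\otimes\mathbb Q$$
be spanned by the $y_i$ and these functions $1-z_i\cdots z_j$.

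The winding number map $W\to H^1(X,\mathbb Q)$ is injective. Indeed, a product of integer powers of the generators with no winding has no zeros or poles on $\mathbb C^d$, so it is constant. Comparing leading coefficients in a monomial order shows that the constant is a root of unity. It is therefore zero in $\mathcal H_1$.

Let $\mathcal S\colon\mathcal H_n\to\mathcal H_1^{\otimes n}$ be the symbol, that is, the maximally iterated coproduct. For a term $F$ of $R$, the coproduct formula [CRR, §5.1] gives
$$\Delta_{n-1,1}F=\sum F_i\otimes\log g_i.$$
Here $\log g_i\in W$, and the $F_i$ are polylogarithms of weight $n-1$ whose arguments are products of consecutive $z_j$. The analytic function satisfies $dF=\sum F_i\,d\log g_i$ with the same $F_i$ and $g_i$ [G, §2].

Choose a base point in $X$ on the torus, so that $R$ vanishes in a complex neighbourhood of it. Integrate the differential equation $n$ times. The continuation of $R$ along a path in $X$ is then the iterated integral of $\mathcal S(R)\in W^{\otimes n}$, plus a fixed $\mathbb C$-linear combination of shorter iterated integrals. This continuation is zero for every path.

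Evaluate it on $(\gamma_1-1)\cdots(\gamma_n-1)$, where the $\gamma_i$ are loops. By the path composition formula, the shorter integrals give $0$, and $\int\omega_1\cdots\omega_n$ gives $\prod_i\int_{\gamma_i}\omega_i$. Hence $\mathcal S(R)$ maps to zero in $H^1(X,\mathbb Q)^{\otimes n}$, so $\mathcal S(R)=0$.

It remains to see that $\mathcal S$ is injective. By [CRR, §5.3], $\mathcal H$ has no nonzero primitive elements of weight at least $2$. Suppose that $n\ge2$ and $\mathcal S(R)=0$. Coassociativity gives $(\mathcal S\otimes\mathcal S)\Delta_{i,n-i}R=0$ for $0<i<n$. By induction on the weight, $R$ is primitive, hence zero. ∎

We also need weak inequalities. For a basis $v$ of $V$, let $\lambda^{\prec}_{\mathbf p}[v]$ denote any function that equals $\prod_i(v^i)^{-p_i}$ on a set
$$0<v^1\prec v^2\prec\dots\prec v^d$$
and $0$ elsewhere, where each $\prec$ is independently $<$ or $\le$. Splitting this set according to which equalities hold gives
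$$\lambda^\prec_{\mathbf p}[v]=\lambda_{\mathbf p}[v]+\sum\lambda_{\mathbf p'}[v'].\tag{3}$$
Each $(\mathbf p',v')$ arises from $(\mathbf p,v)$ by adding up consecutive blocks of entries. It has the same weight and smaller depth, and $\mathbb Z\langle v\rangle\cap\operatorname{span}(v')=\mathbb Z\langle v'\rangle$.

## 3. A decomposition of cones

Let $U$ be a rational vector space of dimension $k\ge1$. A *cone* is a nonempty subset of $U$ defined by finitely many strict homogeneous linear inequalities. For a basis $b$ of $U$, put
$$f[b]=\frac1{b^1\cdots b^k},\qquad O[b]=\{b^1>0,\dots,b^k>0\}.$$

**Lemma 3.** *Let $C\subset O[b]$ be a cone, and let $r\in O[b]$. There are finitely many bases $v$ of $U$, each with $v_1+\dots+v_k=r$, and numbers $c_v\in\mathbb Q$, such that*
$$1_C(\phi)\,f[b]=\sum_v c_v\,1_{C[v]}(\phi)\,f[v]\tag{4}$$
*for every $\phi\in U$ outside finitely many hyperplanes. For each such $\phi$, (4) is an identity of rational functions on $U$.*

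*If $C=C[b]$ and all $b^i(r)\in\{1,\dots,n\}$, one can also arrange that*
$$c_v\in\mathbb Z[1/n!],\qquad D\,\mathbb Z\langle b\rangle\subset\mathbb Z\langle v\rangle\subset\mathbb Z\langle b\rangle .$$

*Proof.* For $k=1$, take $v_1=r$ and $c_v=1/b^1(r)$.

Let $k\ge2$. Define $C$ by inequalities $\ell>0$, one for each facet, and let $C_\ell$ be the relative interior of that facet. Outside finitely many hyperplanes,
$$1_C=\sum_{\ell(r)\ne0}\operatorname{sgn}\ell(r)\cdot 1_{C_\ell+\mathbb Q_{>0}r}.\tag{5}$$
To see this, follow the ray $\phi-sr$, $s\geq0$. It eventually lies outside $O[b]$. So $1_C(\phi)$ is the number of its exits from $C$ minus the number of its entries. It exits through facets with $\ell(r)>0$ and enters through facets with $\ell(r)<0$.

Fix $\ell$ with $\ell(r)\neq0$, and put $H=\ker\ell$. For each $i$ with $\ell(b_i)\ne0$, let $\pi_i\colon U\to H$ be the projection along $b_i$. Then $\pi_ib:=(\pi_ib_j)_{j\ne i}$ is a basis of $H$, with coordinates $b^j|_H$ for $j\neq i$. Since $\ell=\sum_i\ell(b_i)b^i$, we have
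$$f[b]=\sum_{i:\ \ell(b_i)\ne0}\frac{\ell(b_i)}{\ell}\; f[\pi_ib]\circ\pi_i .\tag{6}$$

Both $C_\ell$ and $\pi_ir$ lie in $O[\pi_ib]$. The induction hypothesis therefore gives bases $v'$ of $H$ with sum $\pi_ir$, and coefficients $c_{v'}$. For each of them put
$$v=(r-\pi_ir,\ v'_1,\dots,v'_{k-1}).$$
This is a basis of $U$ with sum $r$. Its coordinates are $\ell/\ell(r)$ and the functions $v'^j\circ\pi_i$. At a point $sr+\phi'$ with $\phi'\in H$, they take the values $s$ and $s+v'^j(\phi')$. Therefore
$$C[v]=C[v']+\mathbb Q_{>0}r,\qquad f[v]=\frac{\ell(r)}{\ell}\;f[v']\circ\pi_i .$$
Combining this with (5), (6) and the induction hypothesis gives (4), with
$$c_v=c_{v'}\,\ell(b_i)/|\ell(r)| .$$

Now suppose that $C=C[b]$ and all $b^i(r)\in\{1,\dots,n\}$. Take the facet forms $\ell=b^j-b^{j-1}$, where $b^0=0$. Then $\ell(b_i)=\pm1$ and $|\ell(r)|\in\{1,\dots,n\}$ in every term above.

The basis $\pi_ib$ is obtained from $b$ by deleting $b_1$ if $j=1$, and otherwise by replacing $b_{j-1},b_j$ with their sum. Hence $C_\ell=C[\pi_ib]$. The coordinates of $\pi_ir$ are among those of $r$, so the stronger induction hypothesis applies. The last assertion follows because
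$$\mathbb Z\langle b\rangle=\mathbb Zb_i\oplus\mathbb Z\langle\pi_ib\rangle,\qquad r-\pi_ir=\pm\ell(r)\,b_i. \qquad ∎$$

**Boundary points.** Given an identity of the form (4), choose $\xi\in U$ outside its exceptional hyperplanes and outside the facet hyperplanes of its cones. Put
$$C^\xi=\{\phi:\phi+\varepsilon\xi\in C\text{ for all small }\varepsilon>0\}.$$
A facet inequality $\ell>0$ of $C$ stays strict in $C^\xi$ if $\ell(\xi)<0$, and becomes weak if $\ell(\xi)>0$. Applying (4) at $\phi+\varepsilon\xi$ gives
$$1_{C^\xi}(\phi)\,f[b]=\sum_v c_v\,1_{C[v]^\xi}(\phi)\,f[v]\qquad\text{for every }\phi\in U.\tag{7}$$

## 4. Proof of Theorem A

Let $d\ge2$, let $e$ be the standard basis of $V$, and let $\mathbf h=(n-d+1,1,\dots,1)$ be of depth $d$. For $w\in V$ put
$$G_w=\sum_{\mathbf n}w_1^{n_1}\cdots w_d^{n_d}\,\lambda_{\mathbf n}[e],$$
where the sum is over all indices of weight $n$ and depth $d$.

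**Proposition 4.** *Let $w\in\mathbb Z^d$ satisfy $n\ge w_1>\dots>w_d>0$. As a function on all of $V$, $G_w$ is a $\mathbb Z[1/n!]$-linear combination of functions $\lambda^\prec_{\mathbf h}[v]$ with $v_1=w$ and $D\mathbb Z^d\subset\mathbb Z\langle v\rangle\subset\mathbb Z^d$.*

*Proof.* For $\nu\in V$ put $s_k=\nu_k/w_k$ and $t_k=\nu_k-\nu_{k-1}$, where $\nu_0=0$.

*Step 1: partial fractions.* Since $w$ is positive and decreasing, $0<s_1<\dots<s_d$ on $C[e]$. Take the coefficient of $\tau^{n-d}$ in
$$\prod_k\frac1{s_k-\tau}=\sum_j\frac1{s_j-\tau}\prod_{k\ne j}\frac1{s_k-s_j}.$$
This gives
$$G_w=\sum_{j=1}^d1_{C[e]}\,g_j,\qquad g_j=\frac1{s_j^{\,n-d+1}\prod_{k\ne j}(s_k-s_j)} .$$

*Step 2: moving the cone to the pole of $g_j$.* Fix $j$, and define
$$K_{ij}=\{t_k\le0\ (k<i),\quad t_k>0\ (k>i),\quad \nu_j>0\}\qquad(1\le i\le j),$$
$$B_i=\{t_k\le0\ (k\le i),\quad t_k>0\ (k>i),\quad\nu_j>0\}\qquad(0\le i\le j).$$
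Then $K_{ij}=B_{i-1}\sqcup B_i$ and $B_0=C[e]$. Also $B_j=\varnothing$, since $\nu_j=t_1+\dots+t_j$. Hence
$$1_{C[e]}=\sum_{i=1}^j(-1)^{i-1}1_{K_{ij}} .$$
It now suffices to show that $g_j$ has no pole on $K_{ij}$, and that $1_{K_{ij}}g_j$ has the required form.

*Step 3: a cross-section.* Fix $i\le j$. Let $U=\{\nu_j=0\}$, with basis $b_k=-e_k$ for $k<j$ and $b_k=e_k$ for $k>j$. Put
$$u=e_i+\dots+e_d,\qquad r=w_ju-w\in U.$$
The coordinates of $r$ are
$$b^k(r)=\begin{cases}w_k,&k<i,\\ w_k-w_j,&i\le k<j,\\ w_j-w_k,&k>j.\end{cases}$$
They all lie in $\{1,\dots,n\}$.

Every $\nu\in V$ is uniquely of the form $\nu=s(w+r)+\phi$ with $\phi\in U$, and then $s=s_j$. Since $t_k(u)=0$ for $k\ne i$, we have $\nu\in K_{ij}$ if and only if $s>0$ and $\phi$ lies in
$$S=\{\phi\in U:\ t_k(\phi)\le0\ (k<i),\quad t_k(\phi)>0\ (k>i)\}.$$
In the coordinates $b^k$, the set $S$ is defined by three chains of inequalities, some possibly empty:
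$$0\le b^1\le\dots\le b^{i-1},\qquad 0<b^{j-1}<\dots<b^i,\qquad 0<b^{j+1}<\dots<b^d .$$

Outside finitely many hyperplanes, $S$ is therefore the disjoint union of the cones $C[b']$, where $b'$ runs over the reorderings of $b$ that shuffle the three chains. Each has $f[b']=f[b]$. Apply both parts of Lemma 3 to each $C[b']$, with the vector $r$, and add the results. This gives an identity (4) for the interior $S^\circ$ of $S$.

The forms $t_k$, $k\ne i$, are independent on $U$, because their common kernel in $V$ is $\mathbb Qu$. So we can choose a generic $\xi\in U$ with $t_k(\xi)<0$ for all $k\ne i$. Then $(S^\circ)^\xi=S$, and (7) becomes
$$1_S(\phi)\,f[b]=\sum_{v'}c_{v'}\,1_{C[v']^\xi}(\phi)\,f[v']\qquad\text{for every }\phi\in U.\tag{8}$$
Here $c_{v'}\in\mathbb Z[1/n!]$. Each $v'$ is a basis of $U$ with sum $r$, and it generates a lattice between $D(U\cap\mathbb Z^d)$ and $U\cap\mathbb Z^d$.

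*Step 4: evaluation.* Let $s>0$. Evaluate the rational functions in (8) at
$$\psi=sr+\phi=\nu-sw.$$
Every term with nonzero indicator is regular there. Indeed, if $\phi\in S$, then $b^k(\psi)=s\,b^k(r)+b^k(\phi)>0$. If $\phi\in C[v']^\xi$, then $v'^k(\psi)=s+v'^k(\phi)>0$.

We have $b^k(\psi)=\pm w_k(s_k-s_j)$, with the minus sign exactly for $k<j$. So $g_j$ has no pole on $K_{ij}$, and on that set
$$g_j(\nu)=(-1)^{j-1}\Big(\prod_{k\ne j}w_k\Big)\,s^{-(n-d+1)}f[b](\psi).$$

In the basis $v=(w,v')$ of $V$, the coordinates of $\nu=sw+\psi$ are
$$s,\quad s+v'^1(\phi),\quad\dots,\quad s+v'^{\,d-1}(\phi).$$
So the conditions $s>0$ and $\phi\in C[v']^\xi$ read $0<v^1\prec v^2\prec\dots\prec v^d$. Multiplying (8) by $s^{-(n-d+1)}$ now gives
$$1_{K_{ij}}\,g_j=(-1)^{j-1}\Big(\prod_{k\ne j}w_k\Big)\sum_{v'}c_{v'}\,\lambda^\prec_{\mathbf h}[w,v'].$$
Both sides vanish when $s\le0$, so this holds on all of $V$.

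Finally, the lattice $\mathbb Z\langle w,v'\rangle\subset\mathbb Z^d$ contains $D(U\cap\mathbb Z^d)$ and $w+r=w_ju$. Since $\mathbb Z^d=\mathbb Zu\oplus(U\cap\mathbb Z^d)$ and $w_j$ divides $D$, it contains $D\mathbb Z^d$. ∎

For example, for $d=2$ and $w=(\alpha,\beta)$ the construction gives a variant of the identity of [CGRR]:
$$G_w=\tfrac{\beta}{\alpha-\beta}\,\lambda_{n-1,1}[w,(\alpha-\beta)e_2]-\tfrac{\alpha}{\alpha-\beta}\,\lambda_{n-1,1}[w,(\beta-\alpha)e_1]+\lambda_{n-1,1}[w,-\alpha e_1]+\lambda_n[\beta e_2].$$

**Lemma 5.** *Each $\lambda_{\mathbf n}[e]$ of weight $n$ and depth $d$ is a $\mathbb Z[1/n!]$-linear combination of the $G_w$ with $w\in\mathbb Z^d$ and $n=w_1>\dots>w_d>0$.*

*Proof.* These vectors are the $w(\mathbf p)$ with coordinates $p_i+\dots+p_d$, where $\mathbf p$ runs over the indices of weight $n$ and depth $d$. With $w_{d+1}=0$, put
$$E_{\mathbf p}(w)=\prod_{i=1}^d\prod_{a=1}^{p_i-1}\frac{w_i-w_{i+1}-a\,w_1/n}{p_i-a}.$$
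This polynomial is homogeneous of degree $n-d$ and has coefficients in $\mathbb Z[1/n!]$. Since $\mathbf p$ and $\mathbf p'$ have the same weight,
$$E_{\mathbf p}(w(\mathbf p'))=\prod_i\binom{p_i'-1}{p_i-1}=\delta_{\mathbf p\mathbf p'}.$$
By a dimension count, every homogeneous polynomial $Q$ of degree $n-d$ satisfies $Q=\sum_{\mathbf p}Q(w(\mathbf p))E_{\mathbf p}$. Apply this to $Q(w)=G_w/(w_1\cdots w_d)$ and compare coefficients. ∎

*Proof of Theorem A.* By Lemma 2, it suffices to prove the identity as an identity of series. We use induction on $d$. The case $d=1$ is trivial.

Let $d\ge2$. By Lemma 5, Proposition 4 and (3), $\lambda_{\mathbf n}[e]$ is a $\mathbb Z[1/n!]$-linear combination of functions $\lambda_{\mathbf h}[v]$ and of functions $\lambda_{\mathbf p}[v']$ of weight $n$ and depth less than $d$. All these tuples of vectors satisfy the hypothesis of Lemma 1 with $M=D$.

Hence $\mathrm{Li}_{\mathbf n}(y^D)$ is a $\mathbb Z[1/n!]$-linear combination of values of $\mathrm{Li}_{\mathbf h}$ and of weight $n$ polylogarithms of smaller depth. Their arguments are admissible tuples with roots of unity in $\mu_D$.

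Replace $y$ by $y^{D^{d-2}}$. The left side becomes $\mathrm{Li}_{\mathbf n}(y^N)$. The arguments of a term of depth $k<d$ become
$$\zeta_i\,y^{D^{d-2}a_i}=Y_i^{D^{k-1}},\qquad\text{where}\quad Y_i=\zeta_i'\,y^{D^{d-k-1}a_i},\quad\zeta'_i\in\mu_{D^k}.$$
Substitute $Y_1,\dots,Y_k$ into the identity for depth $k$. The $a_i$ are linearly independent, so this substitution is defined on series and preserves admissibility. All roots of unity that occur lie in $\mu_{D^k}\subset\mu_N$. This completes the induction. ∎

## 5. Proofs of Theorems B and C

Let $\mathcal P_n$ be the $\mathbb Q$-span of all functions $\lambda_{\mathbf p}[v]$ of weight $n$. By homogeneity, it is spanned by those with $v$ integral.

Send such a function to the right side of (2), read as a combination of formal polylogarithms. By Lemmas 1 and 2, applied after passing to a common root of $x$, the result is independent of $M$ and respects all linear relations. We obtain a linear map $\kappa\colon\mathcal P_n\to\mathbb L_n$ with
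$$\kappa\big(\lambda_{\mathbf p}[a_1,\dots,a_k]\big)=|\det A|\;A\cdot\mathrm{Li}_{\mathbf p}.$$
Let $\sigma$ be the composite of $\kappa$, the projection to $\mathrm{gr}_d\mathbb L_n$, and $\mathrm{ST}$. By (1) and homogeneity,
$$\sigma(\lambda_{\mathbf p}[v])=\begin{cases}|\det v|\;L[v]\otimes v^{(\mathbf p)}&\text{in depth } d,\\ 0&\text{in smaller depth.}\end{cases}\tag{9}$$

*Proof of Theorem B.* By Lemma 2, it suffices to rule out a relation in $\mathcal H$. Suppose that there is one.

Choose $M$ so divisible that, for each tuple $(\zeta_iy^{a_i})_i$ in the relation, Lemma 1 applies to $a$, and $\zeta_i=\eta_0^{a_i}$ for all $i$ and some $\eta_0\in\mu_M^d$. This is possible because the $a_i$ are independent. Sum the relation over the automorphisms $y\mapsto\eta y$, $\eta\in\mu_M^d$. Each term $\mathrm{Li}_{\mathbf p}\big((\zeta_iy^{a_i})_i\big)$ becomes $M^{d-n}\kappa(\lambda_{\mathbf p}[a])$ in $\mathbb L_n$.

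By (9), $L[e]\otimes e^{(\mathbf h)}$ is then a linear combination of elements $L[v]\otimes v^{(\mathbf p)}$ with $\mathbf p\ne\mathbf h$. We construct a linear functional that rules this out.

Elements of $\mathrm{St}$ are linear combinations of complete flags. An apartment is the alternating sum of the $d!$ flags built from its vectors. Let $\theta\colon\mathrm{St}\to\mathbb Q$ be the coefficient of the flag
$$\langle e_d\rangle\subset\langle e_{d-1},e_d\rangle\subset\dots\subset\langle e_2,\dots,e_d\rangle=\ker e^1.$$
View elements of $\mathrm{Sym}^{n-d}V$ as polynomials on $V^*$, and put
$$\Theta(\alpha\otimes\beta\otimes P)=\theta(\alpha)\,\theta(\beta)\,P(e^1).$$
Then $\Theta(L[e]\otimes e^{(\mathbf h)})=1/(n-d)!\neq0$.

Suppose that $\Theta(L[v]\otimes v^{(\mathbf p)})\ne0$. Then the hyperplane $\ker e^1$ occurs in both apartments of $L[v]$. The hyperplanes of the first apartment are the $\ker(v^i-v^{i-1})$, where $v^0=0$. Those of the second are the $\ker v^j$. The only common one is $\ker v^1$, so $e^1(v_2)=\dots=e^1(v_d)=0$.

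Since $v^{(\mathbf p)}(e^1)\ne0$, we get $p_2=\dots=p_d=1$, that is, $\mathbf p=\mathbf h$. So $\Theta$ kills every term with $\mathbf p\neq\mathbf h$, which is a contradiction. ∎

*Proof of Theorem C.* Replacing $b_j$ by $-b_j$ multiplies both $\mathcal A$ and $[a]\otimes[b]\otimes b^{(\mathbf n)}$ by $(-1)^{n_j-1}$. So we may assume that $C\subset O[b]$.

Apply Lemma 3 with some $r\in C$, and take $\xi$ generic and close to $-r$. Then $C^\xi=C$. Since $v^1(r)=1$, each $C[v]^\xi$ has the form $0<v^1\prec\dots\prec v^d$.

Let $\mathrm{Sym}\,V$ act on rational functions, with a vector $u$ acting as $-\partial_u$. Then $v^{(\mathbf p)}$ sends $f[v]$ to $\prod_i(v^i)^{-p_i}$. For each $v$, expand
$$b^{(\mathbf n)}=\sum_{\mathbf p}\gamma_{v,\mathbf p}\,v^{(\mathbf p)}.$$
Apply $b^{(\mathbf n)}$ to the rational functions in (7), and evaluate at $\phi$. All terms with nonzero indicator are regular there. We obtain
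$$\varphi:=\frac{1_C}{\prod_j(b^j)^{n_j}}=\sum_{v,\mathbf p}c_v\,\gamma_{v,\mathbf p}\,\lambda^\prec_{\mathbf p}[v].$$
By (3), $\varphi\in\mathcal P_n$. Lemma 1 now gives the first assertion, and Lemma 2 gives the second. By (3) and (9),
$$\sigma(\varphi)=\Big(\sum_vc_v\,|\det v|\,L[v]\Big)\otimes b^{(\mathbf n)}.\tag{10}$$

To evaluate this sum we use two facts from [CRR, Appendix A.1].

1. On the span of indicator functions of cones, taken modulo functions supported on finitely many hyperplanes, there is a linear map to $\mathrm{St}$ that sends the cone generated by a basis $a$ to $\operatorname{sgn}(\det a)\,[a]$.
2. The map $[b]\mapsto f[b]/\det b$ is a well-defined linear injection of $\mathrm{St}$ into the rational functions on $V$.

Read (4) as an identity in the tensor product of the space in fact 1 with the span of the functions $f[v]$. Apply the map of fact 1 to the first factor, and the inverse of the map of fact 2 to the second. The cone $C[v]$ is generated by the vectors $v_i+\dots+v_d$, whose determinant is $\det v$. Hence
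$$\operatorname{sgn}(\det a)\,\det b\;[a]\otimes[b]=\sum_vc_v\,|\det v|\,L[v].$$
The coefficient function of $\mathcal A$ is $\frac{\operatorname{sgn}\det a}{\det b}\,\varphi$. By (10), its image under $\sigma$ is $[a]\otimes[b]\otimes b^{(\mathbf n)}$. ∎

## References

[CDG] P. Charollois, S. Dasgupta, M. Greenberg, *Integral Eisenstein cocycles on $\mathrm{GL}_n$, II: Shintani's method*, arXiv:1411.0954.

[CGRR] S. Charlton, H. Gangl, D. Radchenko, D. Rudenko, *On the Goncharov depth conjecture and polylogarithms of depth two*, arXiv:2210.11938.

[CMRR] S. Charlton, A. Matveiakin, D. Radchenko, D. Rudenko, *The Hopf algebra of formal multiple polylogarithms*, preprint, 2024.

[CRR] S. Charlton, D. Radchenko, D. Rudenko, *Multiple polylogarithms and the Steinberg module*, arXiv:2505.02202, version of 18 February 2026.

[G] A. B. Goncharov, *Multiple polylogarithms and mixed Tate motives*, arXiv:math/0103059.

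[KRS] A. Kupers, D. Rudenko, I. Sierra, *Mixed Tate motives over number fields*, arXiv:2608.26392.

[T] T. Terasoma, *Rational convex cones and cyclotomic multiple zeta values*, arXiv:math/0410306.
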